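\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tL}{\tilde{L}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\order}[1]{\mathcal{O}(#1)}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Infinitely many anomalous exponents in the kinetic theory of the FPU-$\beta$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
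\maketitle

\begin{abstract}
Lukkarinen and Spohn proved that the energy current correlation of the FPU-$\beta$ chain, as given by kinetic theory, decays like $t^{-3/5}$. We determine its complete long time expansion. This is an alternating series in the powers $t^{-3/5}$, $t^{-4/5}$, $t^{-13/15}$, $t^{-14/15},\ldots$, with exponents accumulating at $-1$ and with explicit non-zero coefficients. Truncating the series after about $2\log_3\log t$ terms leaves an error $\order{t^{-1}\log t}$, which is the order of its smallest term.
\end{abstract}

\section{Introduction and physical background}
\label{sec:intro}

The FPU-$\beta$ chain is a line of unit masses in which neighbors interact through the potential $\frac18r^2+\frac14\beta r^4$. Let $C_\beta(t)$ be the time correlation of the total energy current, per site, in equilibrium at temperature $T$. Its time integral gives the Green--Kubo conductivity, so every non-integrable contribution to $C_\beta$ is a source of anomalous transport.

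For weak nonlinearity, $C_\beta$ is expected to be governed by the linearized phonon Boltzmann equation \cite{ALS06,Luk16}. The \emph{kinetic conjecture}, as formulated in \cite{LS08}, is that
\begin{align}\label{eq:conj}
 \lim_{\beta\to0^+}C_\beta(\beta^{-2}t)=\frac{T^2}{2\pi}\,C\bigl(\pi^{-1}(12T)^2t\bigr),
 \qquad C(t)=\braket{\omega'}{\rme^{-|t|\tL}\omega'} .
\end{align}
Here $\omega(x)=\sin\frac x2$ is the dispersion relation on $I=[0,2\pi)$, the scalar product is that of $L^2(I)$, and $\tL$ is the linearized collision operator. It is the sum of a compact operator and of multiplication by the collision frequency $W$, which vanishes like $\omega^{5/3}$.

Keeping only $W$ is known as the relaxation time approximation. On this basis Pereverzev \cite{Per03} predicted that $C(t)$ decays like $t^{-3/5}$. Lukkarinen and Spohn \cite{LS08} proved the prediction. They showed that the Laplace transform of $C$ satisfies, for every $\vep>0$,
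\begin{align}\label{eq:LS}
 R(\lambda)=\braket{\omega'}{(\lambda+\tL)^{-1}\omega'}
 =\braket{\omega'}{(\lambda+W)^{-1}\omega'}+\order{\lambda^{-1/5-\vep}} .
\end{align}
This gives their main theorem, $\lambda^{2/5}R(\lambda)\to c_0>0$ as $\lambda\to0^+$. The limit of $t^{3/5}C(t)$ then follows, without a rate, from a Tauberian theorem.

Their analysis has since been used in several directions. Mellet and Merino-Aceituno \cite{MM15} derived a fractional heat equation from the linearized equation with transport. Germain, La, and Menegaki \cite{GLM24} proved decay estimates and nonlinear stability near the non-singular Rayleigh--Jeans equilibria, and Menegaki and Xiang \cite{MX26} treated the spatially inhomogeneous problem. For $C(t)$ itself, the leading term appears to be all that has been proved; see the review \cite{GLM26}. Corrections matter in simulations, where the exponent $3/5$ emerges only slowly. Madhav Sharma, Mossa, Barrat, and Holzmann \cite{SMBH26} recently described molecular dynamics data by a law $t^{-3/5}+\order{t^{-4/5}}$, which they obtain from a fitted $x^2$ correction to the phonon damping rate.

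Our aim is to find all power law corrections to $C(t)$. There are infinitely many of them, and none is integrable:
\begin{align}\label{eq:firstterms}
 C(t)\sim \tilde c_0\,t^{-3/5}-\tilde c_1\,t^{-4/5}+\tilde c_2\,t^{-13/15}
 -\tilde c_3\,t^{-14/15}+\tilde c_4\,t^{-43/45}-\cdots ,
\end{align}
with explicit $\tilde c_j>0$. For instance, $\tilde c_0\approx0.241$ and $\tilde c_1\approx0.633$. Only the first term is visible in the relaxation time approximation. In particular, the $t^{-4/5}$ term does not come from $W$, which has no correction of order $x^2$.

The mechanism is the following. A phonon with a small wave number $x$ collides mostly with counter-propagating phonons whose wave numbers are of order $x^{1/3}$. The resolvent singles out the scale $s_0=\lambda^{3/5}$, at which $W$ is comparable to $\lambda$. Collisions pass the disturbance on to $s_1=s_0^{1/3}$, then to $s_2=s_1^{1/3}$, and so on, and each step multiplies its normalized amplitude by $-3$. The scale $s_n$ contributes to $R(\lambda)$ a positive multiple of $s_n^{-2/3}$ and a negative multiple of $s_n^{-1/3}$. The cascade ends when $s_n$ is of order one, that is, after about $\log_3\log(1/\lambda)$ steps.

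To make this rigorous, we insert the whole cascade as a trial function in the stationary principle for the resolvent, a classical device of transport theory \cite{Ziman}. The individual steps are computed by Mellin transforms, in the standard manner of \cite{FGD95}. The remainder is controlled by the coercivity estimate of \cite{LS08}. We work with complex $\lambda$, so that no Tauberian argument is needed.

Like the theorems of \cite{LS08}, our results concern the kinetic correlation $C(t)$. We do not prove the conjecture (\ref{eq:conj}), which remains open. The available derivations of the kinetic equation for this chain \cite{VW26} stop well before the kinetic time scale.

\section{Main results}
\label{sec:main}

We write $X\lesssim Y$ if $X\le cY$ for a constant $c$, and $X\asymp Y$ if also $Y\lesssim X$. For real $u\le0$ we set $u^{-1/2}=0$. For $x,y\in I$ let
\begin{align*}
 F_\pm(x,y)=\Bigl(\cos\frac x2+\cos\frac y2\Bigr)^2\pm4\sin\frac x2\sin\frac y2 ,
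\end{align*}
and let $K_1$ and $K_2$ be the integral operators with kernels $4F_-^{-1/2}$ and $2F_+^{-1/2}$. With $V(x)=\int_I\rmd y\,K_2(x,y)$, the operators of \cite{LS08} are
\begin{align*}
 \tL=\omega(V+K_1-2K_2)\omega,\qquad W=\omega^2V,\qquad B=V^{-1/2}(2K_2-K_1)V^{-1/2}.
\end{align*}
A function is \emph{odd} if $f(2\pi-x)=-f(x)$. An example is $\omega'(x)=\frac12\cos\frac x2$. We use the following known facts, numbered as in the arXiv version of \cite{LS08}.

\begin{proposition}[Lukkarinen and Spohn]\label{th:LS}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $W(2\pi-x)=W(x)$ and $W\asymp\omega^{5/3}$ {\rm(Lemma 4.1)}.
\item[\rm(b)] $\tL=W^{1/2}(1-B)W^{1/2}$ is bounded and positive, and $B$ is compact and self-adjoint. Both preserve oddness. There is $\delta>0$ such that $1-B\ge\delta$ on odd functions {\rm(Proposition 2.4 and Corollary 6.1)}.
\item[\rm(c)] If $0\le\psi\lesssim\omega^p$ for some $p>0$, then $\psi K_1\psi$ and $\psi K_2\psi$ are compact on $L^2(I)$ {\rm(Propositions 4.3 and 4.4)}.
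\item[\rm(d)] $\int_I\rmd y\,K_i(x,y)\lesssim\omega(x)^{-1/2}$ for $i=1,2$ {\rm(from Lemmas 4.2 and 4.1)}.
\end{enumerate}
\end{proposition}

The exponents of the expansion are $\frac25,\frac15,\frac2{15},\frac1{15},\frac2{45},\ldots$, that is,
\begin{align}
 \alpha_{2n}=\tfrac25\,3^{-n},\qquad \alpha_{2n+1}=\tfrac15\,3^{-n},\qquad n\ge0 .
\end{align}
To define the coefficients, let
\begin{align*}
 \gamma=\frac{3\,\Gamma(5/6)}{\sqrt\pi\,\Gamma(1/3)},\qquad \nu=\frac{64}{\gamma},\qquad
 \vep_n=\tfrac35\,3^{-n},
\end{align*}
and introduce the meromorphic functions
\begin{align}
 \mu(\xi)&=\gamma\sqrt\pi\,\frac{\Gamma(\xi+\frac13)}{\Gamma(\xi+\frac56)}
 \Bigl(1-\frac1{\cos\pi(\xi+\frac13)}\Bigr),\label{eq:mu}\\
 \Theta_n(\zeta)&=\frac{\pi\vep_n}{\sin(\pi\vep_n\zeta)}\prod_{j=1}^n\mu(3^{-j}\zeta).
 \label{eq:Theta}
\end{align}
Note that $\mu(0)=-3$. We set $c_j=4\nu^{\alpha_j-1}a_j$, where $a_0=\Theta_0(\frac23)$ and
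\begin{align}
 a_{2n}&=\frac1{2\pi}\int_{\mathbb R}\rmd u\,\bigl|\Theta_n(\tfrac13+\rmi u)\bigr|^2
 +\frac{1-(-3)^n}{2}\,\Theta_n(\tfrac23), && n\ge1,\label{eq:aeven}\\
 a_{2n+1}&=\gamma\,\Theta_n(\tfrac16)^2, && n\ge0.\label{eq:aodd}
\end{align}
Then $c_0\approx0.534$ is the constant of \cite{LS08}, and $c_1\approx2.91$.

\begin{theorem}\label{th:main}
All coefficients $c_j$ are strictly positive, and $c_j\asymp3^j$. Let $N(u)$ be the largest integer $N$ with $3^N\le\log u$. Then, as $\lambda\to0^+$ and $t\to\infty$,
\begin{align}
 R(\lambda)&=\sum_{j=0}^{2N(1/\lambda)+1}(-1)^jc_j\,\lambda^{-\alpha_j}
 +\mathcal O\Bigl(\log^2\frac1\lambda\Bigr),\label{eq:mainR}\\
 C(t)&=\sum_{j=0}^{2N(t)+1}\frac{(-1)^jc_j}{\Gamma(\alpha_j)}\,t^{\alpha_j-1}
 +\mathcal O\Bigl(\frac{\log t}{t}\Bigr).\label{eq:mainC}
\end{align}
\end{theorem}

Both infinite series diverge, and the theorem truncates them at their smallest terms, up to constants. Indeed, $c_j\asymp\alpha_j^{-2}$ and $\Gamma(\alpha_j)\asymp\alpha_j^{-1}$. Thus \emph{every} term of the first series is $\gtrsim\log^2(1/\lambda)$ in modulus, and every term of the second is $\gtrsim t^{-1}\log t$. These sizes are attained at the point of truncation. For a fixed number of terms we obtain the exact asymptotics of the error.

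\begin{corollary}\label{th:cor}
For every $i\ge0$,
\begin{align*}
 \lim_{\lambda\to0^+}\lambda^{\alpha_i}\Bigl(R(\lambda)-\sum_{j<i}(-1)^jc_j\lambda^{-\alpha_j}\Bigr)
 &=(-1)^ic_i,\\
 \lim_{t\to\infty}t^{1-\alpha_i}\Bigl(C(t)-\sum_{j<i}\frac{(-1)^jc_j}{\Gamma(\alpha_j)}t^{\alpha_j-1}\Bigr)
 &=\frac{(-1)^ic_i}{\Gamma(\alpha_i)} .
\end{align*}
\end{corollary}

The case $i=0$ is Theorem 2.5 and Corollary 2.6 of \cite{LS08}. The case $i=1$ shows that the error in (\ref{eq:LS}) is exactly of order $\lambda^{-1/5}$. Indeed, Lemma \ref{th:v} below gives $W={\rm const}\cdot\omega^{5/3}(1+\order{\omega^{2/3}})$, so that the first term on the right of (\ref{eq:LS}) is $c_0\lambda^{-2/5}+\order{\log(1/\lambda)}$.

The proof occupies four sections. In Section \ref{sec:kernel} we restrict $\tL$ to odd functions and compare its kernel with explicit scaling kernels. Section \ref{sec:cascade} constructs the cascade and proves the claims on the coefficients. The resolvent is estimated in Section \ref{sec:resolv}, and the Laplace transform is inverted in Section \ref{sec:time}.

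\section{Collision operator at small wave numbers}
\label{sec:kernel}

An odd function is determined by its values on $(0,\pi)$. There we use the variable $s\in J=(0,\frac12)$ defined by $x=4\arctan2s$, for which
\begin{align*}
 \omega=\frac{4s}{1+4s^2},\qquad \omega'=\frac12\,\frac{1-4s^2}{1+4s^2},\qquad
 \rmd x=\frac{8\,\rmd s}{1+4s^2}.
\end{align*}
For $s,r>0$ let
\begin{align*}
 Q_\pm(s,r)&=(s^2-r^2)^2\pm sr(1+4s^2)(1+4r^2),\\
 \tilde Q_\pm(s,r)&=(\tfrac14-4s^2r^2)^2\pm sr(1+4s^2)(1+4r^2).
\end{align*}
If $y=2\pi-4\arctan2r$, then $F_\pm(x,y)=64\,Q_\pm(1+4s^2)^{-2}(1+4r^2)^{-2}$. Hence the measure $F_\pm^{-1/2}\rmd x\,\rmd y$ becomes $8Q_\pm^{-1/2}\rmd s\,\rmd r$. If $y=4\arctan2r$, the same holds with $\tilde Q_\pm$ in place of $Q_\pm$. For $s,r\in J$ we define
\begin{gather*}
 \phi(s)=\frac{1-4s^2}{s(1+4s^2)},\qquad m(s)=s^{-2}+4,\qquad
 v(s)=\frac\gamma2\int_0^\infty\rmd r\,Q_+^{-1/2},\\
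 k(s,r)=\gamma\bigl(Q_+^{-1/2}-Q_-^{-1/2}-\tilde Q_+^{-1/2}+\tilde Q_-^{-1/2}\bigr),
\end{gather*}
and we extend $k$ by zero to $(0,\infty)^2$. Kernels and their integral operators are denoted by the same letter.

Let $(f_1,f_2)=\int_I\rmd x\,f_1f_2$ be the bilinear pairing. For odd $f_1,f_2\in L^2(I)$ and $g_i=\omega f_i$, the substitution gives
\begin{align}\label{eq:forms}
 (\omega',f_1)=2\int_J\rmd s\,\phi g_1,\qquad
 (f_1,(\nu z+\tL)f_2)=\nu\int_J\rmd s\,g_1\,(zm+v+k)g_2 .
\end{align}
All integrals converge absolutely by Proposition \ref{th:LS}(a),(c). We now state the stationary principle in these variables.

\begin{lemma}\label{th:stat}
Let $\lambda=\nu z\in\mathbb C\setminus(-\infty,0]$. Let $f\in L^2(I)$ be odd, and put $g=\frac\nu2\omega f$ and $\rho=\phi-(zm+v+k)g$. Let $\eta$ be the odd function equal to $\frac s2\rho$ on $(0,\pi)$. Then
\begin{align}\label{eq:stat}
 \frac\nu4R(\lambda)=\cF(g)+\frac\nu4\bigl(\eta,(\lambda+\tL)^{-1}\eta\bigr),\qquad
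 \cF(g)=\int_J\rmd s\,g\,\bigl(2\phi-(zm+v+k)g\bigr).
\end{align}
\end{lemma}
\begin{proof}
Testing against odd functions in (\ref{eq:forms}) shows that $\eta=\omega'-(\lambda+\tL)f$. Since $\tL$ has a real symmetric kernel,
\begin{align*}
 (\eta,(\lambda+\tL)^{-1}\eta)=R(\lambda)-2(\omega',f)+(f,(\lambda+\tL)f).
\end{align*}
The last two terms add up to $-\frac4\nu\cF(g)$ by (\ref{eq:forms}).
\end{proof}

The next two lemmas identify the scaling forms of $v$ and $k$.

\begin{lemma}\label{th:v}
For $s\in J$, $|v(s)-s^{-1/3}|\lesssim s^{1/3}$.
\end{lemma}
\begin{proof}
Let $p=r^4+sr$. Euler's beta integral and the reflection formula give
\begin{align*}
 \int_0^\infty\rmd r\,p^{-1/2}=\frac{\Gamma(1/6)\Gamma(1/3)}{3\sqrt\pi}\,s^{-1/3}=\frac2\gamma\,s^{-1/3}.
\end{align*}
The difference $Q_+-p=s^4-2s^2r^2+4sr(s^2+r^2)+16s^3r^3$ is positive and $\lesssim s^4+sr^3$. Hence
\begin{align*}
 |v(s)-s^{-1/3}|\lesssim\int_0^{s^3}\!\rmd r\,(sr)^{-1/2}
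 +s^4\int_{s^3}^\infty\!\rmd r\,(sr)^{-3/2}+s\int_0^\infty\!\rmd r\,r^3p^{-3/2}.
\end{align*}
The first two terms equal $2s$. The substitution $r=s^{1/3}u$ shows that the third is a finite multiple of $s^{1/3}$.
\end{proof}

For $\tau>0$ let $\kappa(\tau)=(1+\tau)^{-1/2}-(1-\tau)^{-1/2}$, recalling that the second term vanishes for $\tau\ge1$. We decompose $k=k_0+k_1+k_2$ on $(0,\infty)^2$, where
\begin{align}\label{eq:k01}
 k_0(s,r)=\gamma s^{-2}\kappa(r/s^3),\qquad k_1(s,r)=k_0(r,s)-\gamma(sr)^{-1/2}.
\end{align}
Both $k_0+k_1$ and $k_2$ are symmetric.

\begin{lemma}\label{th:k}
Let $\Delta_i(s)=\int_0^\infty\rmd r\,|k_i(s,r)|\,r^{-2/3}$. Then for all $s>0$,
\begin{align*}
 \Delta_0(s)\lesssim s^{-1},\qquad \Delta_1(s)\lesssim s^{-5/9},\qquad
 \Delta_2(s)\lesssim\min(s^{-2/9},s^{-5/9}).
\end{align*}
In particular, $\int_0^\infty\rmd s\,s^{-2/3}\Delta_2(s)<\infty$.
\end{lemma}
\begin{proof}
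By scaling,
\begin{align*}
 \Delta_0(s)=\frac\gamma s\int_0^\infty\!\rmd\tau\,\tau^{-2/3}|\kappa(\tau)|,\qquad
 \Delta_1(s)=\frac{\gamma}{3s^{5/9}}\int_0^\infty\!\rmd\tau\,\tau^{-4/9}|\kappa(\tau)-\tau^{-1/2}|,
\end{align*}
and both integrals converge. We also note that
\begin{align}\label{eq:k1small}
 |k_1(s,r)|\lesssim r^{5/2}s^{-3/2}\qquad\text{if } r^3<s .
\end{align}

Consider first $0<r\le s\le s_*$, where $s_*$ is a small constant. Here $k_1$ and $\tilde Q_\pm^{-1/2}$ are bounded. With $\tau=r/s^3$ we have $Q_\pm=s^4(1\pm\tau+e_\pm)$, where
\begin{align*}
 e_\pm=\tau^4s^8-2\tau^2s^4\pm4\tau s^2(1+\tau^2s^4+4\tau^2s^6).
\end{align*}
Since $\tau s^2\le1$, it follows that $|e_\pm|\le14\tau s^2$. Therefore $Q_+^{-1/2}-s^{-2}(1+\tau)^{-1/2}$ is bounded. The difference $Q_-^{-1/2}-s^{-2}(1-\tau)^{-1/2}$ is bounded for $\tau\le\frac12$ and vanishes for $\tau\ge2$. Thus $k_2$ is bounded outside the strip $\frac12\le\tau\le2$.

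Take a segment in this strip on which either $s$ or $r$ is constant, and parametrize it by $\tau$. Along the segment, $s$ changes at most by a bounded factor, and both $e_-$ and $\rmd e_-/\rmd\tau$ are $\order{s^2}$. Fix a large constant $c$, and take $s_*$ small enough. Where $|1-\tau|>cs^2$,
\begin{align*}
 \bigl|(1-\tau+e_-)^{-1/2}-(1-\tau)^{-1/2}\bigr|\lesssim s^2|1-\tau|^{-3/2}.
\end{align*}
On the remaining interval each of the two terms has integral $\order{s}$, because $1-\tau+e_-$ is $\order{s^2}$ there and has slope at most $-\frac12$. Altogether $\int\rmd\tau\,|k_2|\lesssim s^{-1}$ along the segment. If $s$ is constant, then $r^{-2/3}\rmd r\asymp s\,\rmd\tau$, and the segment contributes $\order{1}$ to $\Delta_2(s)$. If $r$ is constant, then $s\asymp r^{1/3}$ and $s^{-2/3}|\rmd s|\asymp r^{1/9}|\rmd\tau|$, and the segment contributes $\order{r^{-2/9}}$ to $\Delta_2(r)$. By the symmetry of $k_2$, we have shown that
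\begin{align}\label{eq:corner}
 \int_0^{s_*}\rmd r\,|k_2(s,r)|\,r^{-2/3}\lesssim s^{-2/9},\qquad s\le s_* .
\end{align}

Next, choose $r_*\le s_*^3/2$ so small that $Q_\pm$ and $\tilde Q_\pm$ are bounded below by a positive constant for $s_*\le s\le\frac12$, $r\le r_*$. With (\ref{eq:k1small}), this gives $|k_2(s,r)|\lesssim s^{-3/2}$ for $s\ge s_*$, $r\le r_*$. By symmetry and (\ref{eq:corner}), $\Delta_2(s)\lesssim s^{-2/9}$ for $s\le r_*$.

Finally, let $s\ge r_*$. Then $k(s,r)$ is uniformly bounded for sufficiently small $r$, and $\int\rmd r\,|k(s,r)|\lesssim1$ by Proposition \ref{th:LS}(d). Moreover, $k(s,\cdot)=0$ for $s\ge\frac12$. Thus $\int\rmd r\,|k|r^{-2/3}\lesssim s^{-5/9}$, and the bounds on $\Delta_0$ and $\Delta_1$ give $\Delta_2(s)\lesssim s^{-5/9}$.
\end{proof}

\section{Cascade of scales}
\label{sec:cascade}

If $g=s^{-2/3}G$ with $G$ bounded on $(0,\infty)$, then $k_0g=-s^{-1}\cT G$, where
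\begin{align}\label{eq:T}
 (\cT G)(s)=-\gamma\int_0^\infty\rmd\tau\,\kappa(\tau)\,\tau^{-2/3}\,G(s^3\tau).
\end{align}
For $0<\Re w<\frac12$, two beta integrals and the reflection formula yield
\begin{align*}
 \int_0^\infty\rmd\tau\,\tau^{w-1}\kappa(\tau)
 =\frac{\Gamma(w)\Gamma(\frac12-w)}{\sqrt\pi}-\frac{\sqrt\pi\,\Gamma(w)}{\Gamma(w+\frac12)}
 =\frac{\sqrt\pi\,\Gamma(w)}{\Gamma(w+\frac12)}\Bigl(\frac1{\cos\pi w}-1\Bigr).
\end{align*}
Hence $\cT$ acts on powers by
\begin{align}\label{eq:Tpower}
 \cT s^{\xi}=\mu(\xi)\,s^{3\xi},\qquad -\tfrac13<\Re\xi<\tfrac16 .
\end{align}
In the strip $|\Re\xi|\le\frac13$, the only pole of $\mu$ is a simple one at $\xi=\frac16$, with residue $\gamma$. It follows that in $|\Re\zeta|\le1$ the poles of $\Theta_n$ are $\zeta=0$ and, for $n\ge1$, $\zeta=\frac12$. From the recursion
\begin{align}\label{eq:rec}
 \Theta_n(\zeta)=\tfrac13\,\mu(\zeta/3)\,\Theta_{n-1}(\zeta/3)
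\end{align}
we find that their residues are $(-3)^n$ and $\gamma\Theta_{n-1}(\frac16)$, respectively.

\begin{lemma}\label{th:Theta}
Let $0\le\theta<\pi$. Uniformly in $n\ge0$ and in $\zeta$ with $|\Re\zeta|\le1$, $|\zeta|\ge\frac16$, and $|\zeta-\frac12|\ge\frac16$,
\begin{align}\label{eq:Thetabd}
 |\Theta_n(\zeta)|\,\rme^{\theta\vep_n|\Im\zeta|}\lesssim3^n|\zeta|^{-5/2}.
\end{align}
In addition, $a_j>0$ and $a_j\asymp3^j$ for all $j$.
\end{lemma}
\begin{proof}
The points $\xi=3^{-j}\zeta$, $j\ge1$, satisfy $|\Re\xi|\le\frac13$ and $|\xi-\frac16|\ge\frac1{18}$. On this set Stirling's formula gives $|\mu(\xi)|\lesssim(1+|\xi|)^{-1/2}$. Thus there are constants $c,\xi_*$ such that $|\mu(\xi)/3|\le1+c|\xi|$ always, and $|\mu(\xi)/3|\le1$ for $|\xi|\ge\xi_*$. Since the points form a geometric sequence, any product of distinct factors $|\mu(3^{-j}\zeta)/3|$ is at most $\exp(\frac32c\xi_*)$. Using the decay of the first three factors, we obtain
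\begin{align*}
 \prod_{j=1}^n|\mu(3^{-j}\zeta)|\lesssim3^n|\zeta|^{-\min(n,3)/2}.
\end{align*}
As $|\Re\vep_n\zeta|\le\frac35$, the prefactor in (\ref{eq:Theta}) is $\lesssim|\zeta|^{-1}(1+\vep_n|\zeta|)\rme^{-\pi\vep_n|\Im\zeta|}$. This proves (\ref{eq:Thetabd}); for $n\le2$ the exponential supplies the missing powers.

By (\ref{eq:mu}), $\mu<0$ on $[0,\frac16)$ and $\mu(\frac29)>0$. Also $\mu(\xi)=-3+\order{\xi}$ near $0$. Hence $\Theta_n(\frac16)$ and $\Theta_n(\frac23)$ are non-zero, with moduli $\asymp3^n$. Clearly $a_0>0$. For $n\ge1$ the sign of $\Theta_n(\frac23)$ is $(-1)^{n-1}$, which is also the sign of $1-(-3)^n$. Both terms in (\ref{eq:aeven}) are therefore positive. The second is $\asymp9^n$, and the first is $\lesssim9^n$ by (\ref{eq:Thetabd}). Finally, (\ref{eq:aodd}) is $\asymp9^n$.
\end{proof}

For $z\in\mathbb C\setminus(-\infty,0]$, with principal powers of $z$, we define
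\begin{align}\label{eq:Gn}
 G_0(s)=\frac{s^{5/3}}{z+s^{5/3}},\qquad G_n=\cT^nG_0,\qquad s_n=|z|^{\vep_n},\qquad
 M_n=\Theta_n(\tfrac16)\,z^{-\vep_n/6}.
\end{align}
For $n\ge1$, let $\tG_n=G_n+\gamma M_{n-1}s^{1/2}$. We also use the notations
\begin{align*}
 D=z\,\partial_z,\qquad [F,G]=\int_0^\infty\rmd s\,s^{-5/3}F(s)G(s).
\end{align*}
The next lemma says that $G_n$ passes from $0$ to $(-3)^n$ at the scale $s_n$.

\begin{lemma}\label{th:Gn}
Let $\theta<\pi$, and write $y=s/s_n$. Uniformly in $n\ge0$, $s>0$, and $|\arg z|\le\theta$,
\begin{gather}
 |G_n|\lesssim3^n\min(y^{1/2},1),\qquad |G_n-(-3)^n|\lesssim3^n\min(1,y^{-1}),\label{eq:G1}\\
 |DG_n|\lesssim\min(y^{1/2},y^{-1}),\label{eq:G2}\\
 |\tG_n|+3^n|D\tG_n|\lesssim3^ny\qquad(n\ge1).\label{eq:G3}
\end{gather}
Moreover, $[G_n,s^{1/2}]=M_n$ and $[G_0,1]=a_0z^{-\alpha_0}$, and for $n\ge1$,
\begin{align}\label{eq:values}
 [1,\tG_n]=\Theta_n(\tfrac23)\,z^{-\alpha_{2n}},\qquad
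 [G_n,G_n]=\frac{z^{-\alpha_{2n}}}{2\pi}\int_{\mathbb R}\rmd u\,|\Theta_n(\tfrac13+\rmi u)|^2 .
\end{align}
\end{lemma}
\begin{proof}
For $0<\Re\zeta<\frac53$ we have $\int_0^\infty\rmd s\,s^{-\zeta-1}G_0=\Theta_0(\zeta)z^{-\vep_0\zeta}$. This gives the value of $[G_0,1]$. By Mellin inversion, it also gives the case $n=0$ of
\begin{align}\label{eq:MB}
 G_n(s)=\frac1{2\pi\rmi}\int_{\Re\zeta=b}\rmd\zeta\;\Theta_n(\zeta)\,z^{-\vep_n\zeta}s^\zeta,
 \qquad 0<b<\tfrac12 .
\end{align}
To pass from $n-1$ to $n$, take $b<\frac16$, apply (\ref{eq:Tpower}) under the integral, substitute $\zeta\to\zeta/3$, and use (\ref{eq:rec}). Fubini's theorem and all shifts of the contour are justified by (\ref{eq:Thetabd}).

Moving the contour to $\Re\zeta=-1$, we see that the integral along that line equals $G_n-(-3)^n$. For $n\ge1$, the integral along any line with $\frac12<\Re\zeta\le1$ equals $\tG_n$. On the lines $\Re\zeta=\pm1$ the integrand is $\lesssim3^ny^{\pm1}|\zeta|^{-5/2}$, and $D$ multiplies it by $-\vep_n\zeta$. This proves (\ref{eq:G3}), and it proves (\ref{eq:G1}) and (\ref{eq:G2}) for $y\ge1$. For $y\le1$ and $n\ge1$ they follow from (\ref{eq:G3}) and from
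\begin{align*}
 |M_{n-1}|+3^n|DM_{n-1}|\lesssim3^ns_n^{-1/2}.
\end{align*}
For $n=0$ they are immediate from (\ref{eq:Gn}).

Mellin inversion on the lines $\Re\zeta=\frac16$ and $\Re\zeta=\frac23$ evaluates $[G_n,s^{1/2}]$ and $[1,\tG_n]$. Parseval's formula on $\Re\zeta=\frac13$ evaluates $[G_n,G_n]$, since $\Theta_n(\bar\zeta)=\overline{\Theta_n(\zeta)}$. Here we used $\frac23\vep_n=\alpha_{2n}$.
\end{proof}

\section{Resolvent estimate}
\label{sec:resolv}

For $N\ge1$, $0<\theta<\pi$, and $\Lambda>1$, we set $\ell=3^N$ and
\begin{align*}
 \Sigma_N=\bigl\{z:\ |\arg z|<\theta,\ \ \ell/\Lambda<\log(1/|z|)<\Lambda\ell\bigr\}.
\end{align*}
In this section, constants may depend on $\theta$ and $\Lambda$, but not on $N$, $z$, or $s$. We call a sequence of analytic functions $X=X_N(z)$ \emph{negligible} if, for all $\theta$ and $\Lambda$,
\begin{align*}
 |X|\lesssim\ell^2\quad\text{and}\quad|DX|\lesssim\ell\qquad\text{on }\Sigma_N .
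\end{align*}
For small fixed $c>0$, the disc of radius $c|z|$ around a point $z\in\Sigma_N$ lies in a set of the same form with larger $\theta$ and $\Lambda$. By Cauchy's estimate, a $z$-independent bound on an analytic function that holds for all $\theta,\Lambda$ therefore holds for its $D$-derivative as well. In particular, the bound $|X|\lesssim\ell$ implies that $X$ is negligible.

\begin{proposition}\label{th:resolv}
The following function is negligible:
\begin{align*}
 \cE_N(z)=\frac\nu4R(\nu z)-\sum_{j=0}^{2N+1}(-1)^ja_jz^{-\alpha_j}.
\end{align*}
\end{proposition}

We shall apply Lemma \ref{th:stat} to the trial function
\begin{align}\label{eq:trial}
 g=s^{-2/3}G,\qquad G=G_0\Phi,\qquad \Phi=1+\sum_{n=1}^NG_n .
\end{align}
It is defined on all of $(0,\infty)$, and the corresponding $f$ is bounded on $I$. We can write $G=S-E$, where $S=\sum_{n=0}^NG_n$ and $E=(1-G_0)(\Phi-1)$. The reason for this choice is the pair of identities
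\begin{align}\label{eq:ident}
 (zs^{-2}+s^{-1/3})g=s^{-1}\Phi,\qquad 1+\cT G=\Phi+G_{N+1}-\cT E .
\end{align}
We first collect bounds on these functions.

\begin{lemma}\label{th:trial}
For $z\in\Sigma_N$ and $s>0$,
\begin{gather}
 |G|\lesssim\ell,\qquad |DG|\lesssim1,\qquad |zg|\lesssim s^{1/6},\label{eq:t1}\\
 \int_J\frac{\rmd s}s\,|G|^2\lesssim\ell^2,\qquad \int_J\frac{\rmd s}s\,|G|\,|DG|\lesssim\ell,\label{eq:t2}\\
 |\Phi-1|+|G_{N+1}|\lesssim s_0^{-1/6}s^{1/2},\qquad [\,|G|+|S|,s^{1/2}]\lesssim s_0^{-1/6},\label{eq:t3}\\
 |\cT E|\lesssim s_0^{1/6}s^{1/2},\qquad [\,|E|,s^{1/2}]\lesssim s_0^{1/6}.\label{eq:t4}
\end{gather}
\end{lemma}
\begin{proof}
We have $s_n=s_{n+1}^3$ and $\log(1/s_n)\asymp3^{N-n}$. Consequently,
\begin{align}\label{eq:sep}
 s_n/s_{n+1}\le c<1\quad(n\le N),\qquad s_{N+1}\asymp1,\qquad \ell s_2^p\lesssim1
\end{align}
for any fixed $p>0$. The last bound shows that the sums $\sum_{n=1}^{N+1}3^ns_n^{-1/2}$ and $\sum_{n=0}^N3^ns_n^{-1/6}$ are bounded by constant multiples of their first terms. Since $|G|\lesssim\sum_{n=0}^N|G_n|$, (\ref{eq:t3}) follows from (\ref{eq:G1}).

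Let $y=s/s_0$. Then $|DG_0|\lesssim\min(y^{5/3},y^{-5/3})$, and $|\Phi|\lesssim1+y^{1/2}$ by (\ref{eq:t3}). With (\ref{eq:G1}) and (\ref{eq:G2}), this gives
\begin{align*}
 |G|\lesssim\sum_{n=0}^N3^n\min\bigl((s/s_n)^{1/2},1\bigr),\qquad
 |DG|\lesssim\sum_{j=0}^N\min\bigl((s/s_j)^{1/2},s_j/s\bigr).
\end{align*}
The first two bounds in (\ref{eq:t1}) follow, using (\ref{eq:sep}). The third follows from $|zG_0|\lesssim|z|^{1/2}s^{5/6}$, $|\Phi|\lesssim\ell$, and $\ell|z|^{1/2}\lesssim1$. In $L^2(J,\rmd s/s)$, the $n$th term of the bound on $|G|$ has norm $\lesssim3^n3^{(N-n)/2}$, and these norms sum to $\order{\ell}$. Furthermore,
\begin{align*}
 \int_J\frac{\rmd s}s\,|G|\,|DG|\lesssim\sum_{n,j=0}^N3^n\min\bigl((s_j/s_n)^{1/2},1\bigr)
 \lesssim\sum_{n=0}^N3^n(N-n+1)\lesssim\ell .
\end{align*}
This proves (\ref{eq:t2}).

By (\ref{eq:t3}) and $|1-G_0|\lesssim\min(1,y^{-5/3})$, we have $|E|\lesssim s_0^{1/3}\min(y^{1/2},y^{-7/6})$. This gives the second bound in (\ref{eq:t4}), and also $|E(s)|\lesssim s_0^{1/6}s^{1/6}$. The latter shows that the part $\frac12\le\tau\le2$ of the integral defining $\cT E$ is $\lesssim s_0^{1/6}s^{1/2}$. Elsewhere $|\kappa(\tau)|\lesssim\tau^{-1/2}$, so the rest is $\lesssim s^{1/2}[\,|E|,s^{1/2}]$.
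\end{proof}

We now evaluate the first term in (\ref{eq:stat}).

\begin{lemma}\label{th:value}
The difference $\cF(g)-\sum_{j=0}^{2N+1}(-1)^ja_jz^{-\alpha_j}$ is negligible.
\end{lemma}
\begin{proof}
We compare $\cF(g)$ with
\begin{align*}
 \cF_*=\int_0^\infty\rmd s\,g\,\bigl(2s^{-1}-(zs^{-2}+s^{-1/3}+k_0+k_1)g\bigr).
\end{align*}
The difference is
\begin{align*}
 \cF(g)-\cF_*&=2\int_J\rmd s\,(\phi-s^{-1})g
 -\int_{1/2}^\infty\rmd s\,\bigl(2s^{-1}g-s^{-1/3}g^2\bigr)-\int_0^\infty\rmd s\,g\,k_2g\\
 &\quad-4z\int_J\rmd s\,g^2+z\int_{1/2}^\infty\rmd s\,s^{-2}g^2-\int_J\rmd s\,(v-s^{-1/3})g^2 .
\end{align*}
By $\phi-s^{-1}=\order{s}$ and Lemma \ref{th:k}, the first line consists of $z$-independent linear and quadratic forms in $G$ that are bounded in the supremum norm. It is negligible by (\ref{eq:t1}). The two terms with a factor $z$ are $\order{\ell}$, again by (\ref{eq:t1}). The last term is negligible by Lemma \ref{th:v} and (\ref{eq:t2}).

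It remains to compute $\cF_*$. By (\ref{eq:k01}), (\ref{eq:T}), and (\ref{eq:ident}),
\begin{align*}
 \cF_*&=2[G,1]-[G,\Phi]+2[G,\cT G]+\gamma[G,s^{1/2}]^2\\
 &=[G,\Phi]+2[G,G_{N+1}-\cT E]+\gamma[G,s^{1/2}]^2 .
\end{align*}
All integrals converge absolutely, because $G$ is bounded and is $\order{s^{5/3}}$ at $0$ for fixed $z$. In the first term we use
\begin{align*}
 [G,\Phi]=[G_0,1]+2[G_0,\Phi-1]+[\Phi-1,\Phi-1]-[E,\Phi-1],
\end{align*}
and in the other two we insert $G=S-E$. By (\ref{eq:t3}) and (\ref{eq:t4}), each of
\begin{align*}
 [E,\Phi-1],\qquad [E,G_{N+1}],\qquad [G,\cT E],\qquad [G,s^{1/2}]^2-[S,s^{1/2}]^2
\end{align*}
is $\order{1}$. Therefore
\begin{align}\label{eq:Fstar}
 \cF_*=[G_0,1]+\sum_{n=1}^N[G_n,G_n]+2\!\!\sum_{0\le n<j\le N+1}\!\![G_n,G_j]
 +\gamma\Bigl(\sum_{n=0}^NM_n\Bigr)^2+\order{1}.
\end{align}

For $n<j$, the definition of $\tG_j$ gives
\begin{align*}
 [G_n,G_j]=-\gamma M_{j-1}M_n+(-3)^n[1,\tG_j]+X_{nj},\qquad X_{nj}=[G_n-(-3)^n,\tG_j].
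\end{align*}
Since $\int_0^\infty\rmd s\,s^{-2/3}\min(1,s_n/s)=\frac92s_{n+1}$, Lemma \ref{th:Gn} implies
\begin{align*}
 |X_{nj}|\lesssim3^{n+j}\,s_{n+1}/s_j,\qquad |DX_{nj}|\lesssim3^j\,s_{n+1}/s_j .
\end{align*}
By (\ref{eq:sep}), $\sum_{n<j}s_{n+1}/s_j\lesssim1$. Hence the sum of all $X_{nj}$ is negligible. The mixed products of the $M_n$ in (\ref{eq:Fstar}) cancel exactly:
\begin{align*}
 -2\gamma\!\!\sum_{0\le n<j\le N+1}\!\!M_{j-1}M_n+\gamma\Bigl(\sum_{n=0}^NM_n\Bigr)^2
 =-\gamma\sum_{n=0}^NM_n^2=-\sum_{n=0}^Na_{2n+1}z^{-\alpha_{2n+1}} .
\end{align*}
The remaining part of the double sum is
\begin{align*}
 2\sum_{j=1}^{N+1}\sum_{n<j}(-3)^n[1,\tG_j]
 =\sum_{j=1}^{N+1}\frac{1-(-3)^j}2\,\Theta_j(\tfrac23)\,z^{-\alpha_{2j}} .
\end{align*}
Its term $j=N+1$ is negligible: it is $\order{\ell^2}$ on $\Sigma_N$, and $D$ multiplies it by $-\alpha_{2N+2}=\order{1/\ell}$. By (\ref{eq:values}) and (\ref{eq:aeven}), the other terms combine with $[G_0,1]+\sum_{n=1}^N[G_n,G_n]$ to give $\sum_{n=0}^Na_{2n}z^{-\alpha_{2n}}$.
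\end{proof}

For the second term in (\ref{eq:stat}) we need a complex version of the remainder estimate in \cite[Section 6]{LS08}, together with a weighted refinement.

\begin{lemma}\label{th:coerc}
Let $\lambda\ne0$ and $|\arg\lambda|\le\theta<\pi$. Let $\varphi$ be odd, with $\omega^{-1/12}\varphi\in L^2(I)$. Then $u=(\lambda+\tL)^{-1}W^{1/2}\varphi$ satisfies
\begin{align*}
 \norm{W^{1/2}u}\lesssim\norm{\varphi},\qquad
 |\lambda|\,\norm{u}^2\lesssim|\lambda|^{1/10}\norm{\omega^{-1/12}\varphi}^2 .
\end{align*}
\end{lemma}
\begin{proof}
The function $\psi=W^{1/2}u$ is odd, and
\begin{align*}
 \lambda\norm u^2+\braket\psi{(1-B)\psi}=\braket\psi\varphi .
\end{align*}
For $a,b\ge0$ we have $|\lambda a+b|\gtrsim|\lambda|a+b$. Thus Proposition \ref{th:LS}(b) gives $\norm\psi^2\lesssim\norm\psi\norm\varphi$, which is the first claim.

Next, $(\lambda+W)u=W^{1/2}(\varphi+B\psi)$, and
\begin{align*}
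 \frac{|\lambda|W}{|\lambda+W|^2}\lesssim\Bigl(\frac{|\lambda|}W\Bigr)^{1/10}\lesssim|\lambda|^{1/10}\omega^{-1/6}.
\end{align*}
Since $\omega^{-1/12}V^{-1/2}\lesssim\omega^{1/12}$, Proposition \ref{th:LS}(c) shows that $\omega^{-1/12}B\omega^{-1/12}$ is bounded, and hence so is $\omega^{-1/12}B$. The second claim now follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:resolv}]
By Lemmas \ref{th:stat} and \ref{th:value}, it suffices to show that $X=(\eta,(\lambda+\tL)^{-1}\eta)$ is negligible, where $\lambda=\nu z$. By (\ref{eq:ident}), the residual of the trial function is, for $s\in J$,
\begin{align*}
 \rho=(\phi-s^{-1})-4zg-(v-s^{-1/3})g-(k_1+k_2)g+s^{-1}(G_{N+1}-\cT E).
\end{align*}
We claim that
\begin{align}\label{eq:rho}
 |\rho|\lesssim\ell s^{-5/9},\qquad |D\rho|\lesssim s^{-5/9}.
\end{align}
The first term is bounded and does not depend on $z$. The terms $4zg$ and $s^{-1}\cT E$ are $\order{s^{-1/2}}$ by (\ref{eq:t1}) and (\ref{eq:t4}), and so are their $D$-derivatives, by Cauchy's estimate. For $(v-s^{-1/3})g$ and $(k_1+k_2)g$, we combine (\ref{eq:t1}) with Lemmas \ref{th:v} and \ref{th:k}. For $s^{-1}G_{N+1}$, we use (\ref{eq:G1}), (\ref{eq:G2}), and $s_{N+1}\asymp1$. This proves (\ref{eq:rho}).

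Put $\varphi=W^{-1/2}\eta$. Since $\eta=\frac s2\rho$ and $W\asymp s^{5/3}$, we have $|\varphi|+\ell|D\varphi|\lesssim\ell\,\omega^{-7/18}$. Because $\frac7{18}+\frac1{12}<\frac12$, it follows that
\begin{align*}
 \norm{\omega^{-1/12}\varphi}\lesssim\ell,\qquad \norm{D\varphi}\lesssim1 .
\end{align*}
With $u$ as in Lemma \ref{th:coerc},
\begin{align*}
 X=(\varphi,W^{1/2}u),\qquad DX=2(D\varphi,W^{1/2}u)-\lambda\,(u,u).
\end{align*}
That lemma yields $|X|\lesssim\ell^2$ and $|DX|\lesssim\ell+|z|^{1/10}\ell^2\lesssim\ell$.
\end{proof}

\section{Long time expansion (proof of Theorem \ref{th:main})}
\label{sec:time}

The statements about $c_j$ follow from Lemma \ref{th:Theta}. By the definition of $c_j$,
\begin{align}\label{eq:Rdec}
 R(\lambda)=\sum_{j=0}^{2N+1}(-1)^jc_j\lambda^{-\alpha_j}+\frac4\nu\,\cE_N(\lambda/\nu).
\end{align}
We fix $\theta=\frac45\pi$ and $\Lambda=4$. For small $\lambda>0$ and $N=N(1/\lambda)$, the point $\lambda/\nu$ belongs to $\Sigma_N$. Thus Proposition \ref{th:resolv} proves (\ref{eq:mainR}).

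Let now $t$ be large and $N=N(t)$. Let $\mathcal C$ be the contour made of the rays $\arg\lambda=\pm\frac34\pi$, $|\lambda|\ge1/t$, joined by the arc of $|\lambda|=1/t$ that crosses the positive axis. We orient it upwards. The spectral theorem for $\tL\ge0$ and Hankel's formula give
\begin{align*}
 tC(t)=-\frac1{2\pi\rmi}\int_{\mathcal C}\rmd\lambda\,\rme^{\lambda t}R'(\lambda),\qquad
 \frac{t^\alpha}{\Gamma(\alpha)}=\frac1{2\pi\rmi}\int_{\mathcal C}\rmd\lambda\,\rme^{\lambda t}\,\alpha\lambda^{-\alpha-1}
 \quad(\alpha>0).
\end{align*}
Inserting (\ref{eq:Rdec}), we find
\begin{align*}
 \Bigl|\,tC(t)-\sum_{j=0}^{2N+1}\frac{(-1)^jc_j}{\Gamma(\alpha_j)}\,t^{\alpha_j}\Bigr|
 \lesssim\int_{\mathcal C}\frac{|\rmd\lambda|}{|\lambda|}\,\rme^{t\Re\lambda}\,\bigl|(D\cE_N)(\lambda/\nu)\bigr| .
\end{align*}
On the part of $\mathcal C$ with $|\lambda|\le t^{-1/2}$ we have $\lambda/\nu\in\Sigma_N$, so $|D\cE_N|\lesssim\log t$ by Proposition \ref{th:resolv}. Since $\int_{\mathcal C}|\rmd\lambda|\,|\lambda|^{-1}\rme^{t\Re\lambda}$ does not depend on $t$, this part contributes $\order{\log t}$. On the rest of $\mathcal C$, the bound $|\lambda R'(\lambda)|\lesssim|\lambda|^{-1}$ and (\ref{eq:Rdec}) give $|D\cE_N|\lesssim t^{1/2}\log^2t$. As $\Re\lambda=-|\lambda|/\sqrt2$ on the rays, this part is $\order{\rme^{-\sqrt t/2}}$. Dividing by $t$ proves (\ref{eq:mainC}) and completes the proof of the theorem.\qed

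\begin{proof}[Proof of Corollary \ref{th:cor}]
Since $\sum_{j\le2N+1}c_j\lesssim9^N$, the terms with $j>i$ in (\ref{eq:mainR}) add up to $\order{\lambda^{-\alpha_{i+1}}\log^2(1/\lambda)}$. Those in (\ref{eq:mainC}) add up to $\order{t^{\alpha_{i+1}-1}\log t}$. Both limits follow, because $0<\alpha_{i+1}<\alpha_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS06}
K.~Aoki, J.~Lukkarinen, and H.~Spohn,
\emph{Energy transport in weakly anharmonic chains},
J. Stat. Phys. \textbf{124} (2006), 1105--1129.

\bibitem{FGD95}
P.~Flajolet, X.~Gourdon, and P.~Dumas,
\emph{Mellin transforms and asymptotics: harmonic sums},
Theoret. Comput. Sci. \textbf{144} (1995), 3--58.

\bibitem{GLM24}
P.~Germain, J.~La, and A.~Menegaki,
\emph{Stability of Rayleigh--Jeans equilibria in the kinetic FPU equation},
arXiv:2409.01507.

\bibitem{GLM26}
P.~Germain, J.~La, and A.~Menegaki,
\emph{A review on the kinetic theory of oscillator chains},
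arXiv:2606.01358.

\bibitem{Luk16}
J.~Lukkarinen,
\emph{Kinetic theory of phonons in weakly anharmonic particle chains},
arXiv:1509.06036.

\bibitem{LS08}
J.~Lukkarinen and H.~Spohn,
\emph{Anomalous energy transport in the FPU-$\beta$ chain},
Comm. Pure Appl. Math. \textbf{61} (2008), 1753--1786; arXiv:0704.1607.

\bibitem{SMBH26}
K.~N.~Madhav Sharma, S.~Mossa, J.-L.~Barrat, and M.~Holzmann,
\emph{Heat transport in weakly anharmonic Fermi--Pasta--Ulam--Tsingou chains},
arXiv:2610.09936.

\bibitem{MM15}
A.~Mellet and S.~Merino-Aceituno,
\emph{Anomalous energy transport in FPU-$\beta$ chain},
J. Stat. Phys. \textbf{160} (2015), 583--621.

\bibitem{MX26}
A.~Menegaki and H.~Xiang,
\emph{The inhomogeneous kinetic FPUT equation near Rayleigh--Jeans equilibria},
arXiv:2610.34636.

\bibitem{Per03}
A.~Pereverzev,
\emph{Fermi--Pasta--Ulam $\beta$ lattice: Peierls equation and anomalous heat conductivity},
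Phys. Rev. E \textbf{68} (2003), 056124.

\bibitem{VW26}
K.~Vassilev and B.~Wu,
\emph{Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system},
arXiv:2605.19308.

\bibitem{Ziman}
J.~M.~Ziman,
\emph{Electrons and Phonons},
Oxford University Press, 1960.

\end{thebibliography}

\end{document}
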